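# Reconstructing partially observed functions: a proof with one spectral gap

Claude

*Autonomous unpublished manuscript*

## 1. Known results and what is new

Kneip and Liebl [KL] identify the optimal linear reconstruction of a partially observed random function (their Theorem 2.3). They then prove convergence rates for two estimators of it (their Theorem 4.2). I take Theorem 4.2 as the main theorem, and I prove both results.

The only proof of Theorem 4.2 that I know is the original one. The later work I know, such as [KS], concerns other estimators; I could not search the literature. The original proof has four stages:

1. uniform convergence rates for the smoothers, by Fourier analysis;
2. uniform bounds for each estimated eigenfunction;
3. a second eigenanalysis with one curve deleted;
4. an expansion of each estimated score.

**The new proof** treats the estimator as a single linear functional. A three-term identity controls its coefficient function using only the spectral gap at the cutoff. Two applications of Cauchy–Schwarz then reduce the theorem to second-moment bounds, which are proved here in full. No individual eigenfunction or score is approximated, no uniform convergence rate is needed, and no result of [KL] is used.

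The conclusion is also stronger. The factor $K^{\alpha/2+5/2}$ in [KL] becomes $K^{\alpha/2+2}$, and more values of $K$ are allowed.

The ingredients are classical. The projection view of prediction goes back to Loève and Parzen, and I claim no novelty for Section 3. The subspace estimate is the Davis–Kahan argument [DK]. Weighting by $\Gamma+\lambda I$ is borrowed from the analysis of ridge regression [CD]. I cite Mercer's theorem and two inequalities.

* **Weyl.** A self-adjoint compact perturbation of norm at most $\rho$ moves each min–max eigenvalue of a compact self-adjoint operator by at most $\rho$.
* **Efron–Stein** [BLM, Theorem 3.1]. If $S$ is a square-integrable function of independent variables and $S_j$ does not depend on the $j$th one, then $\operatorname{Var}S\le\sum_jE(S-S_j)^2$.

## 2. Setting and statements

Rescale the domain to $[0,1]$. Let $X$ have mean $\mu$ and continuous covariance $\gamma$, and put $X^c=X-\mu$. Fix the observed interval $O$. Unmarked norms and inner products are those of $L^2(O)$, and $\gamma_u=\gamma(u,\cdot)|_O$.

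Let $\Gamma$ be the covariance operator on $L^2(O)$, with decreasing positive eigenvalues $\lambda_k$ and orthonormal eigenfunctions $\phi_k$. Put
$$
\xi_k=\langle X^c,\phi_k\rangle,\qquad b_k(u)=\frac{\langle\gamma_u,\phi_k\rangle}{\lambda_k},\qquad \mathcal L(u)=\mu(u)+\sum_{k\ge1}\xi_kb_k(u).
$$
Let $\mathcal L_K$ be the truncation to $k\le K$.

For centered $X$, a *reconstruction operator* is a linear operator $L$ such that $L(X|_O)(u)=\sum_k\xi_k(L\phi_k)(u)$ in mean square. With $f_u=\sum_k\lambda_k(L\phi_k)(u)\phi_k$, these are the operators $\langle f_u,X\rangle_H$ over which [KL, §2.1] pose their minimization problem.

**Theorem 1 (optimality).** Let $\mu=0$ and $\mathcal Z=X-\mathcal L$. Here $O$ may also be a finite union of intervals. Then $\mathcal L(u)$ is centered and has finite variance, continuous in $u$. Moreover:

* (a) $E[X(v)\mathcal Z(u)]=0$ for $v\in O$, and $\operatorname{Var}\mathcal Z(u)=\gamma(u,u)-\sum_k\lambda_kb_k(u)^2$.
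* (b) Every reconstruction operator has mean squared error at least $\operatorname{Var}\mathcal Z(u)$ at $u$.
* (c) If $X$ is Gaussian and $X'$ is an independent copy, then $\operatorname{Var}\mathcal Z(u)=\frac12E[(X(u)-X'(u))^2\mid X|_O=X'|_O]$.

### Data and estimators

We observe $Y_{ij}=X_i(U_{ij})+\varepsilon_{ij}$ for $i\le n$ and $j\le m_i$, where $U_{ij}$ lies in an interval $O_i$. The *target* is any one curve $i_0$ with $O\subseteq O_{i_0}$. We drop its index and write $X,U_j,Y_j$.

Let $w_j$ be the distance from $U_j$ to the preceding target point in $O$. Set $w_j=0$ if there is none or if $U_j\notin O$. Thus $\sum_jw_j\le1$.

As in [KL], we use three local linear smoothers with kernel $\kappa$:

* $\hat\mu$ smooths all $Y_{ij}$, with bandwidth $h_1\asymp(nm)^{-1/5}$.
* $\hat\gamma$ smooths all products $(Y_{ij}-\hat\mu(U_{ij}))(Y_{il}-\hat\mu(U_{il}))$, $j\ne l$, with the product kernel and bandwidth $h_2\asymp(nm^2)^{-1/6}$.
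* $\hat X$ smooths the target's data, with bandwidth $h_X\asymp m^{-1/5}$.

The symmetric kernel $\hat\gamma$ defines an operator $\hat\Gamma$ on $L^2(O)$. Its leading eigenpairs satisfy $\hat\lambda_k\hat\phi_k(s)=\langle\hat\gamma_s,\hat\phi_k\rangle$ for every $s\in O$. Set
$$
\hat\xi_k=\sum_jw_j\hat\phi_k(U_j)(Y_j-\hat\mu(U_j)),\qquad
\hat{\mathcal L}_K(u)=\hat\mu(u)+\sum_{k\le K}\hat\xi_k\frac{\langle\hat\gamma_u,\hat\phi_k\rangle}{\hat\lambda_k}.
$$
For $u\notin O$, let $\vartheta$ be the nearest endpoint of $O$. The aligned versions are
$$
\mathcal L_K^*(u)=X(\vartheta)+\mathcal L_K(u)-\mathcal L_K(\vartheta),\qquad
\hat{\mathcal L}_K^*(u)=\hat X(\vartheta)+\hat{\mathcal L}_K(u)-\hat{\mathcal L}_K(\vartheta).
$$

### Hypotheses

Constants $c,C>0$, and those implicit in $\lesssim$, do not depend on $n,m,K$. The Appendix relates the following hypotheses to A1–A7 of [KL].

**H1.** The $X_i$ are identically distributed with $C^2$ paths. Also $\mu,\gamma\in C^2$ and $E\|X_i\|_\infty^4<\infty$. For some $0<\iota<1$,
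$$
|\operatorname{Cov}(X_i(s),X_k(s'))|+|\operatorname{Cov}(X_i(s)X_i(t),X_k(s')X_k(t'))|\le C\iota^{|i-k|}.
$$

**H2.** We condition on the intervals $O_i$. For large $n$, at least $cn$ of them equal $[0,1]$. The $U_{ij}$ are independent, with densities $c\le p_i\le C$ on $O_i$, and $p_{i_0}$ is Lipschitz on $O$. The errors are i.i.d. and centered, with variance $\sigma^2<\infty$. The curves, the design and the errors are three independent families.

**H3.** We have $n,m\to\infty$ and $m\le m_i\le Cm$. The kernel is a bounded symmetric density on $[-1,1]$, bounded away from zero on some interval $J\subset[0,1]$.

**H4.** For some $\alpha>1$, $\lambda_k\asymp k^{-\alpha}$ and $\lambda_k-\lambda_{k+1}\gtrsim k^{-\alpha-1}$. Also $\sup_{k,u}|b_k(u)|<\infty$.

**Theorem 2 (main theorem).** Assume H1–H4. Put $r=n^{-1/2}+(nm^2)^{-1/3}$, and let $K\ge1$ satisfy $K^{\alpha+1}r\to0$. For every $u\in[0,1]$,
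$$
\hat{\mathcal L}_K(u)-\mathcal L_K(u)=O_p\big(Km^{-1/2}+K^{\alpha/2+2}r\big).\tag{1}
$$
For every $u\notin O$,
$$
\hat{\mathcal L}^*_K(u)-\mathcal L^*_K(u)=O_p\big(m^{-2/5}+Km^{-1/2}+K^{\alpha/2+2}r\big).\tag{2}
$$
The truncation errors $\mathcal L(u)-\mathcal L_K(u)$ and $\mathcal L(u)-\mathcal L_K^*(u)$ have root mean square $O\big((\sum_{k>K}\lambda_k)^{1/2}\big)=O(K^{-(\alpha-1)/2})$.

Theorem 4.2 of [KL] has $K^{\alpha/2+5/2}r$ in (1) and (2). It assumes $m\asymp n^\theta$ and $K^{\alpha+3/2}r=O(1)$, which implies $K^{\alpha+1}r\to0$. It therefore follows from Theorem 2.

## 3. Proof of Theorem 1

The variables $\xi_k/\sqrt{\lambda_k}$ are centered and orthonormal. Let $\mathcal S$ be their closed span. Since $E[X(u)\xi_k]=\lambda_kb_k(u)$, the variable $\mathcal L(u)$ is the orthogonal projection of $X(u)$ onto $\mathcal S$. It inherits mean-square continuity from $X$, and Pythagoras gives the variance formula in (a).

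For $v\in O$ we have $b_k(v)=\phi_k(v)$, and Mercer's theorem gives $\gamma(v,v)=\sum_k\lambda_k\phi_k(v)^2$. Hence $X(v)=\mathcal L(v)\in\mathcal S$, which completes (a). Every competitor lies in $\mathcal S$, which proves (b).

In the Gaussian case, (a) makes $\mathcal Z(u)$ independent of $X|_O$. Thus
$$
E[(X(u)-X'(u))^2\mid X|_O,X'|_O]=(\mathcal L(u)-\mathcal L'(u))^2+2\operatorname{Var}\mathcal Z(u).
$$
Giving both copies the same observed part, which is the meaning of the conditioning in (c), removes the first term. ∎

We will also use the expansions
$$
X^c=\sum_k\xi_k\phi_k,\qquad \gamma_u=\sum_k\lambda_kb_k(u)\phi_k\qquad\text{in }L^2(O).\tag{3}
$$
They hold because $f\in\ker\Gamma$ implies $\langle X^c,f\rangle=0$ almost surely, and hence $\langle\gamma_u,f\rangle=0$.

## 4. Proof of Theorem 2

Fix $u$. Write $\lambda=\lambda_K$, $\delta=\lambda_K-\lambda_{K+1}$ and $\Gamma_\lambda=\Gamma+\lambda I$. By H4,
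$$
\frac\lambda\delta\lesssim K,\qquad \sum_{k>K}\lambda_k\lesssim K\lambda,\qquad \sum_k\frac{\lambda_k}{\lambda_k+\lambda}\lesssim K.\tag{4}
$$
Together with (3), this gives
$$
E\|\Gamma_\lambda^{-1}X^c\|^2\lesssim K/\lambda,\qquad \sup_s\|\Gamma_\lambda^{-1}\gamma_s\|^2\lesssim K.\tag{5}
$$
Define
$$
R=\sum_{k\le K}\hat\lambda_k^{-1}\hat\phi_k\otimes\hat\phi_k,\qquad
\hat\beta=R\hat\gamma_u,\qquad \beta=\sum_{k\le K}b_k(u)\phi_k.
$$

### The deterministic estimate

**Lemma 1.** If $\rho:=\|\hat\Gamma-\Gamma\|_{HS}+\|\hat\gamma_u-\gamma_u\|<\delta/2$, then
$$
\|\Gamma_\lambda(\hat\beta-\beta)\|\lesssim K^{3/2}\rho,\qquad \|\Gamma_\lambda R\hat\beta\|\lesssim\sqrt K.
$$

*Proof.* Let $\Delta=\hat\Gamma-\Gamma$. Let $P$ and $\hat P$ project onto the first $K$ eigenfunctions of $\Gamma$ and $\hat\Gamma$.

By Weyl's inequality, the first $K$ eigenvalues of $\hat\Gamma$ exceed $\lambda-\delta/2$, and the others lie in $[-\rho,\lambda-\delta/2]$. Thus $\|R\|\le2/\lambda$. Writing $\Gamma_\lambda=\hat\Gamma+(\lambda I-\Delta)$ gives
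$$
\|\Gamma_\lambda R\|\le5,\qquad \|\Gamma_\lambda(I-\hat P)\|\le3\lambda.
$$

Suppose $\Gamma\phi=x\phi$ and $\hat\Gamma\psi=y\psi$, with these eigenvectors on opposite sides of the cutoff. Then $|y-x|\ge\delta/2$ and $(y-x)\langle\phi,\psi\rangle=\langle\phi,\Delta\psi\rangle$. Squaring and summing over orthonormal eigenbases gives
$$
\|\hat P(I-P)\|\le2\rho/\delta,\qquad \|(I-\hat P)P\|\le2\rho/\delta.
$$

Put $g=(I-P)\gamma_u$ and $f=\hat\gamma_u-\gamma_u-\Delta\beta$. By (3), (4) and H4,
$$
\|\beta\|\lesssim\sqrt K,\qquad\|g\|\lesssim\lambda\sqrt K,\qquad\|f\|\lesssim\rho\sqrt K.
$$
Since $\hat\gamma_u=\hat\Gamma\beta+f+g$ and $R\hat\Gamma=\hat P$,
$$
\boxed{\ \hat\beta-\beta=Rf+R\hat Pg-(I-\hat P)\beta.\ }
$$
Consequently
$$
\|\Gamma_\lambda(\hat\beta-\beta)\|\le5\|f\|+\frac{2\rho}{\delta}\big(5\|g\|+3\lambda\|\beta\|\big)\lesssim K^{3/2}\rho.
$$
The boxed identity also gives $\|\hat\beta\|\lesssim\sqrt K$, which proves the second claim. ∎

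### Two sampling bounds

These bounds involve neither $K$ nor the spectrum. They are proved in Sections 5 and 6.

**Lemma 2.** For every deterministic $f\in L^2(O)$,
$$
E\Big(\sum_jw_jf(U_j)-\int_Of\Big)^2+E\sum_jw_j^2f(U_j)^2\lesssim\frac{\|f\|^2}m.
$$

Let $\nu$ be the sum of Lebesgue measure on $O$, a unit mass at $u$, and masses $w_j$ at the $U_j$. Its total mass is at most 3.

**Lemma 3.**

* (i) $\int(\hat\mu-\mu)^2\,d\nu+\int\|\hat\gamma_s-\gamma_s\|^2\,d\nu(s)=O_p(r^2)$.
* (ii) The estimator $\hat\gamma^-$ computed without the target's data satisfies $\|\hat\gamma-\hat\gamma^-\|_\infty=O_p(r^{3/2})$.

### Proof of (1)

Lemma 3 gives $\rho=O_p(r)=o_p(\delta)$. So Lemma 1 applies with probability tending to one.

For a scalar or $L^2(O)$-valued function $f$, put
$$
Q(f)=\sum_jw_jf(U_j)(Y_j-\mu(U_j))-\int_OfX^c,\qquad
D(f)=\sum_jw_jf(U_j)(\hat\mu-\mu)(U_j).
$$
By the definitions,
$$
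\hat{\mathcal L}_K(u)-\mathcal L_K(u)=(\hat\mu-\mu)(u)+\langle X^c,\hat\beta-\beta\rangle+(Q-D)(\hat\beta).\tag{6}
$$
The first term is $O_p(r)$. By (5) and Lemma 1, the second is bounded by
$$
\|\Gamma_\lambda^{-1}X^c\|\,\|\Gamma_\lambda(\hat\beta-\beta)\|=O_p(K^{\alpha/2+2}r).
$$
This step is pathwise, so dependence between $X$ and $\hat\beta$ is irrelevant.

For the third term, set $F(s)=\Gamma_\lambda^{-1}\hat\gamma_s$ and $F^-(s)=\Gamma_\lambda^{-1}\hat\gamma^-_s$. The eigenvalue equation gives
$$
\hat\beta(s)=\langle\hat\gamma_s,R\hat\beta\rangle=\langle F(s),\Gamma_\lambda R\hat\beta\rangle\qquad(s\in O).
$$
By Cauchy–Schwarz and Lemma 1,
$$
|(Q-D)(\hat\beta)|\lesssim\sqrt K\,\big(\|Q(F^-)\|+\|Q(F-F^-)\|+\|D(F)\|\big).\tag{7}
$$
Since $r/\lambda\to0$, Lemma 3 and (5) give
$$
\int(\|F\|^2+\|F^-\|^2)\,d\nu=O_p(K),\qquad
\sup_s\|F(s)-F^-(s)\|=O_p(r^{3/2}/\lambda)=O_p(r/\sqrt\lambda).
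$$
We now bound the three norms in (7).

* Condition on all the curves and on all non-target data. This fixes $F^-$ and leaves the law of the target's design and errors unchanged. By Lemma 2, the conditional second moment of $Q(f)$, for fixed scalar $f$, is at most $C(\|X^c\|_\infty^2+\sigma^2)\|f\|^2/m$. Summing over the coordinates of $F^-$ in an orthonormal basis gives $\|Q(F^-)\|=O_p(\sqrt{K/m})$.
* The quantity $\sum_jw_j|Y_j-\mu(U_j)|+\int_O|X^c|$ has bounded expectation. Hence $\|Q(F-F^-)\|=O_p(r/\sqrt\lambda)$.
* Cauchy–Schwarz in $L^2(\nu)$ gives $\|D(F)\|=O_p(r\sqrt K)$.

Thus (7) is $O_p(Km^{-1/2}+K^{(\alpha+1)/2}r+Kr)$, and (1) follows.

### Alignment and truncation

For (2), apply (1) at $u$ and at $\vartheta$, and use the standard bound $\hat X(\vartheta)-X(\vartheta)=O_p(m^{-2/5})$.

To check that bound, consider the normalized local linear design matrix at $\vartheta$. Its expectation is uniformly positive definite, because one of $\vartheta\pm h_XJ$ lies in $O$. Its entries have variance $O(1/(mh_X))$. So the smoother has $O_p(mh_X)$ nonzero weights, uniformly of size $O_p(1/(mh_X))$. It reproduces affine functions, so its error is $O_p(h_X^2+(mh_X)^{-1/2})$.

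Finally,
$$
E(\mathcal L(u)-\mathcal L_K(u))^2=\sum_{k>K}\lambda_kb_k(u)^2\lesssim\sum_{k>K}\lambda_k.
$$
Since $\mathcal L(\vartheta)=X(\vartheta)$, the aligned truncation error is $(\mathcal L-\mathcal L_K)(u)-(\mathcal L-\mathcal L_K)(\vartheta)$. It therefore obeys the same bound. ∎

## 5. Proof of Lemma 2

Write $q=m_{i_0}\asymp m$ and $p=p_{i_0}$. We use
$$
P(\operatorname{Bin}(q,y)\le1)\le2E\,2^{-\operatorname{Bin}(q,y)}\le2e^{-qy/2}.\tag{8}
$$
Let $\bar w_j$ be $w_j$ plus the weight of its predecessor in $O$, with $\bar w_j=0$ when $w_j=0$. Given $U_j=s$, the event $\bar w_j>t$ forces $[s-t,s]$ to lie in $O$ and to contain at most one other point. By (8), $E[\bar w_j^2\mid U_j]\lesssim m^{-2}$. Therefore
$$
E\sum_j\bar w_j^2f(U_j)^2\lesssim\|f\|^2/m,
$$
which bounds the second term of the lemma.

Let $S=\sum_jw_jf(U_j)$. Deleting a point removes its own term and changes the weight of its successor $l$ by at most $\bar w_l$. Efron–Stein gives
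$$
\operatorname{Var}S\le4E\sum_j\bar w_j^2f(U_j)^2\lesssim\|f\|^2/m.
$$

For the bias, write $ES=\int_Ofk$, where $k(s)=qp(s)E[w_1\mid U_1=s]$. Given $U_1=s$, put $y=\int_{\min O}^sp$ and $\pi=\int_{s-w_1}^sp$. The Lipschitz condition gives $p(s)w_1=\pi+O(w_1^2)$. For $0\le z<y$,
$$
P(\pi>z\mid U_1=s)=(1-z)^{q-1}-(1-y)^{q-1}.
$$
Integrating in $z$ yields
$$
k(s)=1-(1-y)^q-qy(1-y)^{q-1}+O(1/m).
$$
Since $y\ge c(s-\min O)$, (8) gives $\|k-1\|^2\lesssim1/m$. Hence $(ES-\int_Of)^2\lesssim\|f\|^2/m$. ∎

## 6. Proof of Lemma 3

We treat the mean ($d=1$) and the covariance ($d=2$) together. A *tuple* $a$ of curve $i$ is $(i,j)$ if $d=1$, and $(i,j,l)$ with $j\ne l$ if $d=2$. Its location $U_a$ is $U_{ij}$ or $(U_{ij},U_{il})$.

Put $h=h_d$ and $\Lambda=(mh)^d$. Since $r\asymp n^{-1/2}+h_2^2$ and $h_1^2\asymp(n^{-1/2})^{2/5}(h_2^2)^{3/5}$,
$$
n\Lambda\asymp h^{-4},\qquad h^2\lesssim r,\qquad h_1^4/h_2^2\lesssim r.\tag{9}
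$$
Let $V_i=1+\|X_i\|_\infty$ and $\eta_{ij}=1+|\varepsilon_{ij}|$. Let $\eta_a$ be $\eta_{ij}$ or $\eta_{ij}\eta_{il}$, and put $\zeta_a=V_i^2\eta_a\ge1$. For an array $y$, define
$$
A[y](x)=\frac1{n\Lambda}\sum_{a\text{ non-target}}|y_a|\,\mathbf 1\{|U_a-x|_\infty\le h\}.
$$
Let $A_0[y]$ be the same sum over the target's tuples.

**Step 1: counting.** For a cube $B$ of side at most $2h$, let $M_i(B)=\sum_a\eta_a\mathbf 1\{U_a\in B\}$, summed over the tuples of curve $i$.

Tuples with no common observation are independent. There are $O(m^k)$ pairs of tuples involving $k$ distinct observations, and each pair has product moment $O(h^k)$. Only second moments of the errors occur, because $j\ne l$. Hence
$$
EM_i(B)\lesssim\Lambda,\qquad \operatorname{Var}M_i(B)\lesssim(mh)^d+(mh)^{2d-1}.\tag{10}
$$
Partition $[0,1]^d$ into equal cubic cells with side between $|J|h/16$ and $|J|h/8$. There are $O(h^{-d})$ cells, so
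$$
\sum_{\text{cells }B}\operatorname{Var}\frac{M_i(B)}{n\Lambda}\lesssim\frac1n\Big(h^{4-d}+\frac1{nmh^{d+1}}\Big)\lesssim\frac rn.\tag{11}
$$
Both bounds also hold for plain counts, with $\eta_a$ replaced by 1.

By H2, the expected non-target count in each cell is of order $n\Lambda$. Let $G$ be the event that all these counts lie in $[cn\Lambda,Cn\Lambda]$, for both values of $d$ and suitable constants. Chebyshev's inequality and (11) give $P(G)\to1$. We work on $G$, and set the non-target estimators to zero outside it.

For any finite family of random variables,
$$
E\max_BS_B\le\max_BES_B+\Big(\sum_B\operatorname{Var}S_B\Big)^{1/2}.
$$
Apply this, given the curves, to $(n\Lambda)^{-1}\sum_{i\ne i_0}V_i^2M_i(B)$ and to $(n\Lambda)^{-1}V_{i_0}^2M_{i_0}(B)$. Each window meets boundedly many cells, and $EV_i^4<\infty$. Thus
$$
\|A[\zeta]\|_\infty=O_p(1),\qquad \|A_0[\zeta]\|_\infty=O_p\big(n^{-1}+\sqrt{r/n}\big)=O_p(r^{3/2}).\tag{12}
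$$

**Step 2: deleting the target.** At $x\in[0,1]^d$, let $z_a=(1,(U_a-x)/h)$ and let $\kappa_a$ be the product of the $d$ values of $\kappa$. The local linear fit $Ty(x)$ is the first coordinate of
$$
\theta=H^{-1}\frac1{n\Lambda}\sum_a\kappa_az_ay_a,\qquad H=\frac1{n\Lambda}\sum_a\kappa_az_az_a^\top.
$$
A superscript minus denotes omission of the target.

On $G$ we have $H\succeq H^-\succeq cI$ for all $x$. To see this, note that the window contains a cube of side $|J|h$ in $[0,1]^d$ on which $\kappa_a\ge c$. Expand the affine function $v^\top z$ about the centre of that cube. In one corner subcube of side $|J|h/4$, all terms have the same sign, so $|v^\top z|\gtrsim|v|$ there. This subcube contains a cell, and hence at least $cn\Lambda$ non-target tuples.

Subtracting the normal equations gives
$$
\theta-\theta^-=H^{-1}\frac1{n\Lambda}\sum_{a\text{ target}}\kappa_az_a(y_a-z_a^\top\theta^-).
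$$
Thus $|\theta^-|\lesssim A[y]$ and $|\theta-\theta^-|\lesssim A_0[y]+A_0[1]A[y]$. By (12), uniformly over arrays with $|y_a|\le\zeta_a$,
$$
\|T^-y\|_\infty=O_p(1),\qquad\|Ty-T^-y\|_\infty=O_p(r^{3/2}).\tag{13}
$$
Taking $y=Y$ shows that $\hat\mu$ and $\hat\mu^-$ are uniformly $O_p(1)$ and differ uniformly by $O_p(r^{3/2})$.

Put $\Pi_a[f]=(Y_{ij}-f(U_{ij}))(Y_{il}-f(U_{il}))$. If $\|f\|_\infty$ and $\|g\|_\infty$ are $O_p(1)$, then, uniformly in $a$, $|\Pi_a[f]|\le O_p(1)\zeta_a$ and
$$
|\Pi_a[f]-\Pi_a[g]|\le O_p(1)V_i\big(|f-g|(U_{ij})\,\eta_{il}+|f-g|(U_{il})\,\eta_{ij}\big).\tag{14}
$$
Applying (13) to both terms of
$$
\hat\gamma-\hat\gamma^-=(T-T^-)\Pi[\hat\mu]+T^-(\Pi[\hat\mu]-\Pi[\hat\mu^-])
$$
proves (ii). It remains to prove (i) for $\hat\mu^-$ and $\hat\gamma^-$.

**Step 3: bias and variance.** Let $(y,f)$ be $(Y,\mu)$ or $(\Pi[\mu],\gamma)$. Then $E[y_a\mid\text{design}]=f(U_a)$. On $G$, the smoother $T^-$ has $O(n\Lambda)$ nonzero weights of size $O(1/(n\Lambda))$, and it reproduces affine functions. Its conditional bias is therefore $O(h^2)$.

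Expand $y_a$ into a constant, bounded multiples of values and products of $X_i$, and terms containing errors. The error terms have bounded variance and are uncorrelated across curves. So, by H1, each of these finitely many arrays has conditional covariances $O(\iota^{|i-k|})$.

Let $N_i(x)$ count the tuples of curve $i$ in the window. Since $\sum_{i,k}\iota^{|i-k|}N_iN_k\lesssim\sum_iN_i^2$,
$$
\mathbf 1_G\,E[(T^-y-f)(x)^2\mid\text{design}]\lesssim h^4+(n\Lambda)^{-2}\sum_{i\ne i_0}N_i(x)^2.\tag{15}
$$
By (10), $EN_i(x)^2\lesssim\Lambda+\Lambda^2$. The right side of (15) therefore has expectation $O(h^4+1/n)=O(r^2)$, uniformly in $x$. For $d=1$, this remains true given any two design points, since they add at most 2 to the counts and $n\Lambda\to\infty$.

The measure $\nu$ is independent of the non-target curves and their data. Integration now gives
$$
\|\hat\mu^--\mu\|_{L^2(\nu)}=O_p(r),\qquad \|T^-\Pi[\mu]-\gamma\|_{L^2(\nu\otimes dt)}=O_p(r).
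$$

**Step 4: estimated centering.** Put $e=\mathbf 1_G(\hat\mu^--\mu)$. By (14), it suffices to show that $A[V_i\,e(U_{ij})\,\eta_{il}]$ is $O_p(r)$ in $L^2(\nu\otimes dt)$. The term with $j$ and $l$ exchanged is handled identically.

Write $e(U_{ij})=e_a+\omega_a\varepsilon_{il}$, where $e_a$ does not involve $\varepsilon_{il}$ and $\omega_a=O(h_1^4)$ is a smoothing weight. Independence and Step 3 give
$$
E[e_a^2\eta_{il}^2\mid U_a]\lesssim E[e(U_{ij})^2\mid U_a]\lesssim r^2.
$$
Hence $\sup_xE\,A[e_a^2\eta_{il}^2](x)\lesssim r^2$. By Cauchy–Schwarz, and dropping the window indicator in the last term,
$$
A[V_i\,e(U_{ij})\,\eta_{il}]\le A[V_i^2]^{1/2}A[e_a^2\eta_{il}^2]^{1/2}+\frac{Ch_1^4}{nm^2h_2^2}\sum_aV_i\eta_{il}^2.
$$
The first term is $O_p(r)$ in $L^2(\nu\otimes dt)$, by (12) and integration as in Step 3. The second does not depend on $x$ and has expectation $O(h_1^4/h_2^2)=O(r)$, by (9). ∎

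## Appendix: relation to assumptions A1–A7 of [KL]

**Conventions.** I make three points explicit that the original leaves tacit.

* Design points are drawn independently given the intervals, and the ergodicity in A1 refers to the sequence of intervals.
* The $m_i$ are comparable. A2 writes only $m_i\ge m$, but the original proof sets every $m_i=m$. Without a balance condition, one curve can dominate the pooled smoothers. Neither proof covers that case.
* The kernel is regular. The original proof uses an integrable Fourier transform of $\kappa$. This makes $\kappa$ continuous, which implies the condition in H3.

Apart from the three items below, H1–H4 are then stated directly in [KL].

**Complete curves.** A1 and the ergodic theorem give a positive limiting fraction of complete curves almost surely. An $O_p$ bound valid for almost every interval sequence remains valid after averaging over that sequence, by Fatou's lemma and dominated convergence.

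**The fourth moment.** Put $W=X^2$. By A3, $E[W(s)W(t)]$ is $C^2$, so $E(W(s)-W(t))^2\lesssim(s-t)^2$. Fatou's lemma gives $\sup_sEW'(s)^2<\infty$. Since $\|X\|_\infty^2\le W(0)+\int|W'|$, we get $E\|X\|_\infty^4<\infty$.

**The bound $p_i\le C$.** This is weaker than the requirement in A3 that $f_{UU}(s,t)=E[p_i(s)p_i(t)]$ be $C^2$. Let $\bar p_k$ be the average of $p_i$ over $[k/N,(k+1)/N]$. That requirement gives $E\sum_k(\bar p_{k+2}-\bar p_k)^2=O(1/N)$. An endpoint of $O_i$ in $(0,1)$ would make the sum at least $c^2$ for all large $N$. By Fatou's lemma, the literal assumptions thus force $O_i=[0,1]$ almost surely, and so $p_i=f_U\le C$. H2 covers this case and also allows intervals $O_i\ne[0,1]$.

## References

Bibliographic details are from memory.

* [BLM] S. Boucheron, G. Lugosi and P. Massart, *Concentration Inequalities*, Oxford University Press, 2013.
* [CD] A. Caponnetto and E. De Vito, Optimal rates for the regularized least-squares algorithm, *Found. Comput. Math.* 7 (2007).
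* [DK] C. Davis and W. M. Kahan, The rotation of eigenvectors by a perturbation III, *SIAM J. Numer. Anal.* 7 (1970).
* [KL] A. Kneip and D. Liebl, On the optimal reconstruction of partially observed functional data, *Ann. Statist.* 48 (2020); arXiv:1710.10099.
* [KS] D. Kraus and M. Stefanucci, Ridge reconstruction of partially observed functional data is asymptotically optimal, *Statist. Probab. Lett.* 165 (2020).
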